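# The Potts model on planar maps modulo prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generating functions of planar maps, non-separable planar maps and triangulations, weighted by the Potts or Tutte polynomial at an arbitrary integer point, are congruent to algebraic series modulo every integer. Their coefficients are therefore $p$-automatic modulo all powers of every prime $p$. For Tutte's series of properly $q$-coloured triangulations, this establishes for all $q$ a phenomenon observed experimentally by Guttmann, Jensen, Maillard and Pantone. We also determine the exact degree of this series modulo $p^\alpha$, for $p\ge7$ and $q\not\equiv0,1,2,4 \pmod p$.

## 1. Introduction

In [6], Guttmann, Jensen, Maillard and Pantone ask which non-holonomic series with integer coefficients become algebraic modulo primes and prime powers. Their first example is Tutte's series, which we normalise as

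$$
h(t)=(q-1)t^2+\frac1q\sum_M\chi_M(q)\,t^{\mathsf v(M)}=(q-1)t^2+(q-1)(q-2)t^3+\cdots\in\mathbb Z[q][[t]].
$$

Here $M$ runs over the rooted planar triangulations, $\chi_M$ is the chromatic polynomial, and $\mathsf v(M)$ is the number of vertices. Tutte [15] showed that

$$
2(1-q)t+(t+10h-6th')h''+(4-q)(20h-18th'+9t^2h'')=0. \tag{1.1}
$$

Extending work of Tutte and of Odlyzko and Richmond [14], Bernardi and Bousquet-Mélou [1] proved that $h$ is algebraic when

$$
q=2+2\cos(j\pi/n),\qquad 0<j<n. \tag{1.2}
$$

The only integers of this form are $1$, $2$ and $3$. Nevertheless, Boukraa and Maillard [3] conjectured that, for $q=4$, the series is algebraic modulo (almost) every prime and prime power. In [6, Sec. 2.1], the same behaviour is reported for $q=5$ and for other integer and rational values. For $q=5$, equations of degrees $5$, $3$ and $15$ were found modulo $7$, $11$ and $13$, respectively. These findings rest on computations with truncated series. Equation (1.1) is of no immediate help, since the recurrence that it encodes requires division by $n(n-1)$.

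The purpose of this paper is to prove these observations, for every $q$ and every modulus. They are special cases of a single result, Theorem 6, which applies to the Potts model at any temperature, and to the Tutte polynomial at any integer point, on three families of planar maps. The Potts series in question are differentially algebraic for general maps and for triangulations [2], but no differential equation enters the proof. We instead interpolate at the points (1.2). They are the zeros of Chebyshev polynomials, and these polynomials take values divisible by any prescribed modulus at any prescribed integer.

Our second aim is to explain the irregular degrees $5,3,15$. Write $q=2+\zeta+\zeta^{-1}$, and let $m$ be the order of $\zeta$ modulo $p$. For $p\geq7$ and $q\not\equiv0,1,2,4\pmod p$, we show that the degree of $h$ modulo $p$ is

$$
d(m)=\frac{m^2}{8}\prod_{\ell\mid m}\Big(1-\frac1{\ell^2}\Big)-
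\begin{cases}\frac12\varphi(m/2),& m\text{ even},\\ 0,& m\text{ odd},\end{cases} \tag{1.3}
$$

where $\ell$ runs over primes and $\varphi$ is Euler's function. Theorem 13 gives the degree modulo every power of $p$.

The paper is organised as follows. Section 2 fixes the meaning of "algebraic" and "degree" modulo prime powers. Section 3 describes the interpolation method, and Section 4 applies it to planar maps. In Section 5 we express $h$ in terms of theta functions. The degrees modulo primes and modulo prime powers are computed in Sections 6 and 7. We close with the case of five colours.

## 2. Algebraic series modulo prime powers

Let $\mathbf y$ be a tuple of indeterminates. A series in $\mathbb Z[\mathbf y][[t]]$ is *algebraic* if it is algebraic over $\mathbb Q(\mathbf y,t)$, or equivalently over $\mathbb C(\mathbf y,t)$. It stays algebraic when an integer $c$ is substituted for $y_i$, since we may choose an annihilating polynomial that is not divisible by $y_i-c$. For the same reason, its reduction modulo a prime is algebraic.

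Modulo $p^\alpha$, the mere existence of a polynomial relation says nothing new, because a relation modulo $p$ can be raised to the power $\alpha$. We therefore use a stronger notion. A series is *algebraic modulo $N$* if it is congruent modulo $N$ to an algebraic series with integer coefficients.

**Theorem 1** (Denef and Lipshitz [4, Theorem 3.1]). *If a series in $\mathbb Z_p[[x_1,\dots,x_r]]$ is algebraic, then its coefficients modulo $p^\alpha$ are $p$-automatic. That is, a finite automaton computes them from the base-$p$ digits of the exponents.*

To measure the complexity of a series modulo $p^\alpha$, we write it as a polynomial in a *basic series* with rational coefficients, in the manner of [10, 12]. Here the basic series is allowed to vary.

Let $K=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors, and put $\Lambda=(W/p^\alpha)((t))$. Let $A\subset\Lambda$ be the ring of quotients of polynomials whose denominator is non-zero modulo $p$. It is an Artinian local ring with residue field $K(t)$.

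Every finite extension $L$ of $K(t)$ inside $K((t))$ is separable, say $L=K(t)(\psi)$. Lift the minimal polynomial of $\psi$ to a monic polynomial over $A$. By Hensel's lemma, it has a unique root $\Psi\in\Lambda$ lifting $\psi$. The ring $A(L):=A[\Psi]$ is the finite étale $A$-algebra with residue field $L$, and it depends only on $L$.

The *degree of $F$ modulo $p^\alpha$* is the least value of $[L:K(t)]$ such that $F\in A(L)$. Thus it is the least $d$ for which, with a basic series $\Psi$ of degree $d$ as above,

$$
F=\sum_{i=0}^{d-1}a_i(t)\Psi^i\quad\text{modulo }p^\alpha,\qquad a_i\in A .
$$

For $\alpha=1$ and $F\in\mathbb Z[[t]]$, this is the usual degree over $\mathbb F_p(t)$.

**Lemma 2.** *We have $A(L)\cap A(L')=A(L\cap L')$.*

*Proof.* Embed $A(LL')$ in the étale $A$-algebra whose residue field is a Galois closure of $LL'$. The Galois group acts on this algebra, and the invariants of a subgroup form the étale algebra of its fixed field. An element of the intersection is fixed by the subgroups belonging to $L$ and $L'$, hence by the group that they generate. $\square$

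## 3. The method

The method rests on two lemmas. The first turns algebraicity at finitely many values of a parameter into a congruence.

**Lemma 3.** *Let $B=\mathbb Z[\mathbf y]$, and let $\mathbb K$ be an algebraic closure of $\mathbb C(\mathbf y)$. Let $\Omega\in B[z]$ be monic, with distinct roots $z_1,\dots,z_d\in\mathbb K$. Suppose that $F\in B[z][[t]]$ is such that each $F|_{z=z_j}$ is algebraic over $\mathbb K(t)$. Then $F$ is congruent modulo $\Omega$ to an algebraic series in $B[z][[t]]$.*

*Proof.* Divide every coefficient of $F$ by the monic polynomial $\Omega$. This gives

$$
F=\Omega\,Q+\sum_{i=0}^{d-1}R_iz^i,\qquad Q\in B[z][[t]],\quad R_i\in B[[t]].
$$

Hence $F|_{z=z_j}=\sum_iR_iz_j^i$ for $j=1,\dots,d$. The Vandermonde matrix $(z_j^i)$ is invertible, so each $R_i$ is a $\mathbb K$-linear combination of the series $F|_{z=z_j}$. It is therefore algebraic over $\mathbb K(t)$, and so over $\mathbb C(\mathbf y,t)$. $\square$

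Inverting the Vandermonde matrix introduces denominators, but this does no harm: the integrality of the $R_i$ comes from the division.

Define $U_n\in\mathbb Z[q]$ by $U_0=0$, $U_1=1$ and $U_{n+1}=(q-2)U_n-U_{n-1}$. Then $U_n(2+2\cos\theta)=\sin n\theta/\sin\theta$. Thus $U_n$ is monic of degree $n-1$, and its roots are the $n-1$ distinct numbers (1.2).

**Lemma 4.** *For every element $q$ of a finite commutative ring, there is an $n\ge2$ with $U_n(q)=0$.*

*Proof.* We have

$$
\begin{pmatrix}q-2&-1\\1&0\end{pmatrix}^n=\begin{pmatrix}U_{n+1}&-U_n\\U_n&-U_{n-1}\end{pmatrix}.
$$

The matrix on the left has determinant $1$, so it has finite order. Take a multiple of that order. $\square$

## 4. A general theorem on Potts and Tutte polynomials

Let $M$ be a rooted planar map with edge set $E$, and write $\mathsf e(M)=|E|$. Its Potts polynomial is

$$
\mathsf P_M(q,\nu)=\sum_{E'\subseteq E}q^{\mathsf c(E')}(\nu-1)^{|E'|},
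$$

where $\mathsf c(E')$ is the number of components of the spanning subgraph $E'$. It counts $q$-colourings with a weight $\nu$ for each monochromatic edge. It is related to the Tutte polynomial $\mathsf T_M$ by

$$
\mathsf P_M(q,\nu)=q\,(\nu-1)^{\mathsf v(M)-1}\,\mathsf T_M(\mu,\nu),\qquad q=(\mu-1)(\nu-1). \tag{4.1}
$$

Fix one of the following three families: all planar maps, non-separable planar maps, or planar triangulations. Summing over this family, put

$$
\mathcal P(q,\nu;t,w)=\frac1q\sum_M\mathsf P_M(q,\nu)\,t^{\mathsf e(M)}w^{\mathsf v(M)-1},\qquad
\mathcal T(\mu,\nu;t,w)=\sum_M\mathsf T_M(\mu,\nu)\,t^{\mathsf e(M)}w^{\mathsf v(M)-1}.
$$

Both are power series in $t$ whose coefficients are polynomials over $\mathbb Z$. The essential input is the following theorem.

**Theorem 5** (Bernardi and Bousquet-Mélou [1, Sec. 1, Theorems 15 and 18, Corollary 29]). *If $q$ is of the form (1.2), then $\mathcal P$ is algebraic over $\mathbb C(\nu,t,w)$, and $h$ is algebraic over $\mathbb C(t)$.*

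We can now prove the main result.

**Theorem 6.** (i) *Let $n\ge2$, and let $q,\mu,\nu,w$ be indeterminates. The series $h$ and $\mathcal P$ are congruent to algebraic series modulo $U_n(q)$. The series $\mathcal T$ is congruent to an algebraic series modulo $U_n((\mu-1)(\nu-1))$. In each case the algebraic series has integer coefficients.*

(ii) *For all integers $q,\mu,\nu$ and every $N\ge1$, the series $h$, $\mathcal P$ and $\mathcal T$ are algebraic modulo $N$. Their coefficients modulo $p^\alpha$ are $p$-automatic for every prime $p$ and every $\alpha\geq1$. The same holds if $w$ is replaced by an integer.*

*Proof.* For $h$ and $\mathcal P$, part (i) follows from Theorem 5 and Lemma 3, with $z=q$ and $\Omega=U_n$.

The series $\mathcal T$ needs a separate argument, because (4.1) carries no information about $\mathsf T_M$ modulo a divisor of $\nu-1$. Put $z=\nu-1$ and $c=\mu-\nu$. We apply Lemma 3 with

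$$
B=\mathbb Z[c,w],\qquad \Omega=U_n\big(z(z+c)\big).
$$

This polynomial is monic in $z$. Its roots are those of the quadratics $z^2+cz-\beta$, where $\beta$ runs over the roots of $U_n$. They are distinct, since $c^2+4\beta\neq0$.

Let $z_j$ be such a root. It is non-zero, and it is transcendental over $\mathbb C$ because $c=\beta/z_j-z_j$. By (4.1),

$$
\mathcal T|_{z=z_j}=\mathcal P(\beta,\,1+z_j;\,t,\,w/z_j).
$$

The assignment $\nu\mapsto1+z_j$, $w\mapsto w/z_j$ defines an embedding of $\mathbb C(\nu,w)$ in $\mathbb K$. Hence the right-hand side is algebraic by Theorem 5, and (i) follows.

For (ii), use Lemma 4 in $\mathbb Z/N\mathbb Z$ to choose $n$ such that $N$ divides $U_n(q)$, respectively $U_n((\mu-1)(\nu-1))$. Then specialise the congruences in (i), and apply Theorem 1. $\square$

Standard evaluations of the Tutte polynomial now give the following.

**Corollary 7.** *In each of the three families, consider the maps with $n$ edges equipped with one of the following structures:*

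- *a proper $k$-colouring or a nowhere-zero $\mathbb Z/k\mathbb Z$-flow, for fixed $k$;*
- *a spanning forest or a connected spanning subgraph;*
- *an acyclic or a strongly connected orientation.*

*For each structure, the number of such maps, as a function of $n$, is $p$-automatic modulo every power of every prime $p$.*

*Remark.* (1) Rational parameters whose denominators are prime to $N$ are covered as well, since they are congruent to integers modulo $N$.

(2) Applying Lemma 4 in $\mathbb Z[q]/(N,(q-q_0)^{r+1})$ shows that every Taylor coefficient of $h$ or $\mathcal P$ at an integer $q=q_0$ is algebraic modulo $N$.

(3) We have $U_n(4)=n$, while $U_n(5)$ is the Fibonacci number $\mathrm{Fib}_{2n}$. For four colours, the case conjectured in [3], one may therefore take $n=N$.

## 5. Tutte's series and theta functions

Interpolation gives no useful control of degrees. For this we need a parametrisation of $h$. Let $\zeta$ and $u$ be indeterminates, and put

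$$
q=2+\zeta+\zeta^{-1},\qquad s=4-q,\qquad \delta=\zeta\frac{\partial}{\partial\zeta},\qquad D=2u\frac{\partial}{\partial u}.
$$

All series in this section have coefficients in $\mathbb Z[\frac1{30}][\zeta^{\pm1},(\zeta^2-1)^{-1}]$, a ring in which $q$ and $s$ are units. Define

$$
\begin{aligned}
Z&=\frac{\zeta+1}{2(\zeta-1)}-\sum_{n,k\ge1}(\zeta^k-\zeta^{-k})u^{nk},\\
\wp&=\frac1{12}+\frac{\zeta}{(1-\zeta)^2}+\sum_{n,k\ge1}k(\zeta^k+\zeta^{-k}-2)u^{nk},\qquad \wp'=\delta\wp .
\end{aligned}\tag{5.1}
$$

Let $\eta=-E_2(u)/12$ and $g_2=E_4(u)/12$, where $E_2$ and $E_4$ are the normalised Eisenstein series. We have the classical identities

$$
\delta Z=-\wp-\eta,\qquad \delta\wp'=6\wp^2-\tfrac12g_2,\qquad \wp'^2=4\wp^3-g_2\wp-g_3,
$$

where $g_3=-E_6/216$, and Ramanujan's equations

$$
D\eta=-2\eta^2+\tfrac16g_2,\qquad Dg_2=12g_3-8\eta g_2 .
$$

Moreover, $Z=\delta\theta/\theta$ for $\theta=\sum_{n\in\mathbb Z}(-1)^n\zeta^{n+1/2}u^{(n+1/2)^2/2}$, and $D\theta=\delta^2\theta$. Put

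$$
X=\frac{\wp}{Z^2},\qquad Y=\frac{\wp'}{Z^3},\qquad G=\frac{g_2}{Z^4},
$$

$$
T=1-3X-Y,\qquad V=1-X,\qquad S=G-3V^2+4T+6TV .
$$

Up to normalisation, $T$ also occurs in Kostov's solution [11] of the six-vertex model on planar maps. That solution was made rigorous in [5], where modularity at roots of unity is exploited too. The numerator $Z^3-3\wp Z-\wp'$ of $T$ is familiar from the theory of the Lamé equation [13].

**Lemma 8.** *With the notation $\dot f=Z^{-2}Df$, we have*

$$
\dot T=3(S-6TV-T^2),\qquad \dot V=\tfrac23(S-9TV+2T),\qquad \dot S=10V\dot T. \tag{5.2}
$$

*Furthermore,*

$$
T=-\frac{24s^2}{q}u+O(u^2),\qquad V=-\frac{2s}{3q}+O(u),\qquad S=O(u). \tag{5.3}
$$

*Proof.* The heat equation gives $DZ=\delta^2Z+2Z\,\delta Z$. This is the first line below. The other two follow by applying $\delta$ once and twice:

$$
\begin{aligned}
DZ&=-\wp'-2Z\wp-2\eta Z,\\
D\wp&=2Z\wp'+4\wp^2-\tfrac23g_2-4\eta\wp,\\
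D\wp'&=6\wp\wp'+12Z\wp^2-Zg_2-6\eta\wp'.
\end{aligned}
$$

In the quotients $X,Y,G$ the terms containing $\eta$ cancel, and we obtain

$$
\begin{aligned}
\dot X&=2Y+8X^2+2XY-\tfrac23G,\\
\dot Y&=12XY+12X^2+3Y^2-G,\\
\dot G&=48X^3-12Y^2+4G(Y-X).
\end{aligned}
$$

Substitution of $X=1-V$ and $Y=3V-2-T$ yields

$$
\begin{aligned}
\dot T&=3G-9V^2+12T-3T^2,\\
\dot V&=\tfrac23G-2V^2+4T-2TV,\\
\dot G&=4G(4V-3-T)+36V^2-48V^3+72TV-48T-12T^2 .
\end{aligned}
$$

The first two lines are the first two equations in (5.2). For the third, note that

$$
\dot S-10V\dot T=\dot G+6(T-V)\dot V+4(1-V)\dot T,
$$

and that the right-hand side vanishes when the three lines above are inserted.

Now put $\rho=\zeta-\zeta^{-1}$ and $Z_0=-\rho/(2s)$, so that $Z_0^2=-q/(4s)$. Modulo $u^2$, the expansions (5.1) read

$$
Z=Z_0-\rho u,\qquad \wp=Z_0^2-\tfrac16-su,\qquad \wp'=2Z_0/s+\rho u .
$$

Hence $Z^3-3\wp Z-\wp'=-3\rho u+O(u^2)$. This gives the expansions of $T$ and $V$ in (5.3). That of $S$ follows from the first equation in (5.2). $\square$

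**Proposition 9.** *Let $a=q/(24s^2)$ and $t=aT=-u+O(u^2)$. Then*

$$
h(t)=-\tfrac9{10}sa^2S-\tfrac14t,\qquad h'(t)=-9saV-\tfrac14 . \tag{5.4}
$$

*Proof.* The coefficient of $t^{n-1}$ in (1.1) expresses $n(n-1)[t^n]h$ in terms of earlier coefficients. So, in characteristic zero, (1.1) has only one solution with $h(0)=h'(0)=0$.

Define $h$ by the first formula in (5.4). The second formula then follows from $\dot S=10V\dot T$, and (5.3) gives $h(0)=h'(0)=0$. Moreover, $h''=-9s\dot V/\dot T$ and

$$
t+10h-6th'+9st^2=-3sa^2\,\dot T,\qquad 20h-18th'=-18sa^2(S-9TV)-\tfrac12t .
$$

Therefore the left-hand side of (1.1) equals

$$
2(1-q)t+27s^2a^2\,\dot V-18s^2a^2(S-9TV)-\tfrac12st=\big(2(1-q)+36s^2a-\tfrac12s\big)t=0. \qquad\square
$$

## 6. Tutte's series modulo primes

Let $p\ge7$ and $K=\overline{\mathbb F}_p$, and let $\zeta\in K^\times$ have order $m\ge5$. The identities of Section 5 can be specialised to this $\zeta$.

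We recall some standard facts on modular curves [7, Ch. 1], [9]. The curve $X_1(m)$ over $K$ is smooth and irreducible. Its non-cuspidal part represents pairs $(E,P)$ consisting of an elliptic curve and a point of order $m$. A non-zero modular form of weight $j$ has exactly $jI_m/12$ zeros, where

$$
I_m=\frac{m^2}2\prod_{\ell\mid m}(1-\ell^{-2}).
$$

The cusps are given by the Tate curve $\mathbb G_m/u^{\mathbb Z}$ together with a point $x=u^r\xi$ of order $m$, where $r=b/m\in[0,1)$ and $\xi^m=1$.

- There are $\varphi(m)/2$ cusps with $r=0$. They have local parameter $u$.
- For even $m$, there are $\varphi(m/2)/2$ cusps with $r=\frac12$. They have local parameter $u^{1/2}$, and $\xi^2$ has order $m/2$.

Expansion at the cusp $x=\zeta$ embeds the function field $L_0$ of $X_1(m)$ in $K((u))=K((t))$.

The series $\wp$, $\wp'$ and $g_2$ are expansions of modular forms of weights $2$, $3$ and $4$. Indeed, $E$ has the equation $y^2=4x^3-g_2x-g_3$, and $P=(\wp,\wp')$. The series $Z$ is Hecke's Eisenstein series of weight one. We include the short argument that makes it available in characteristic $p$.

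**Lemma 10.** *There is a modular form of weight $1$ on $X_1(m)$, defined over $\mathbb Z[1/(6m)]$, whose expansion at the cusp $x=u^r\xi$ is $r+Z|_{\zeta=x}$.*

*Proof.* For $1\le j\le m-2$, let $\lambda_j$ be the slope of the line through $P$ and $jP$ (the tangent if $j=1$). None of these lines is vertical. Hence $-\frac1{2m}\sum_j\lambda_j$ is a form of weight $1$ that is regular away from the cusps.

Its expansions can be computed over $\mathbb C$. The addition formula for the Weierstrass zeta function gives

$$
\tfrac12\lambda_j=Z(x^{j+1})-Z(x^j)-Z(x).
$$

We also have $Z(1/x)=-Z(x)$, $Z(ux)=Z(x)-1$ and $x^m=u^b$. The sum therefore telescopes to

$$
\tfrac12\sum_j\lambda_j=Z(x^{m-1})-(m-1)Z(x)=-mZ(x)-b .
$$

By (5.1), the resulting expansions contain no negative powers of $u$. $\square$

We denote this form by $Z$ as well.

**Theorem 11.** *Let $p\ge7$, let $\zeta\in K^\times$ have order $m\ge5$, and put $q=2+\zeta+\zeta^{-1}$. Then $K(t,h)$ is the function field $L_0$ of $X_1(m)$. The degree of $h$ over $K(t)$ is at least $\varphi(m)/2$. If $m\le p+1$, and in particular if $q\in\mathbb F_p$, it equals the number $d(m)$ in (1.3).*

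*Proof.* We first identify the field. By Lemma 10, the series $X,Y,G$ lie in $L_0$. Conversely, rescaling by $Z$ shows that the generic pair $(E,P)$ is isomorphic to the curve

$$
y^2=4x^3-Gx-(4X^3-GX-Y^2)
$$

with the point $(X,Y)$. This pair is defined over $K(X,Y,G)$. Hence

$$
L_0=K(X,Y,G)=K(T,V,S).
$$

By (5.4), it follows that $L_0=K(t,h,h')$. In particular, $h$ is algebraic over $K(t)$. It is separable because it lies in $K((t))$, so $h'\in K(t,h)$. Thus $L_0=K(t,h)$.

The degree of $h$ is therefore the degree of the function

$$
T=\Phi/Z^3,\qquad \Phi=Z^3-3\wp Z-\wp',
$$

on $X_1(m)$. By (5.3), $T$ vanishes at every cusp with $r=0$. This gives the lower bound.

Now let $m\le p+1$. The forms $\Phi$ and $Z^3$ have $I_m/4$ zeros each, and we have to subtract their common zeros.

*Non-cuspidal points.* If $Z=0$, then $\Phi=-\wp'$. This is non-zero, since $2P\ne0$.

*Cusps with $r=0$.* Here $Z$ has the non-zero value $(\xi+1)/(2(\xi-1))$.

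*Cusps with $r\neq0,\frac12$.* Here $Z$ has the value $r-\frac12=(2b-m)/(2m)$. This is non-zero in $K$, since $0<|2b-m|\le m-2<p$.

*Cusps with $r=\frac12$.* Put $\kappa=\xi-\xi^{-1}$, which is non-zero. By (5.1) and Lemma 10,

$$
Z=-\kappa u^{1/2}+O(u),\qquad \wp=\tfrac1{12}+O(u^{1/2}),\qquad \wp'=\kappa u^{1/2}+O(u).
$$

Hence $\Phi=-\frac34\kappa u^{1/2}+O(u)$. Each of these cusps contributes exactly one common zero.

The degree is therefore $I_m/4$, diminished by $\varphi(m/2)/2$ if $m$ is even. This is $d(m)$. Finally, if $q\in\mathbb F_p$, then $\zeta^p=\zeta^{\pm1}$, so $m$ divides $p-1$ or $p+1$. $\square$

In particular, the congruences of Theorem 6 cannot come from a single algebraic equation valid for all $q$.

**Corollary 12.** *For $p\ge7$ and an indeterminate $q$, the series $h$ is transcendental over $\mathbb F_p(q,t)$.*

*Proof.* An equation over $\mathbb F_p[q,t]$ would bound the degree of $h$ for all but finitely many values of $q$ in $K$. This contradicts the lower bound $\varphi(m)/2$. $\square$

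## 7. Tutte's series modulo prime powers

We keep the notation $W$, $\Lambda$ and $A(L)$ of Section 2. Let $m\ge5$ be prime to $p$, and let $\zeta_0\in W$ be a primitive $m$-th root of unity.

Over $W/p^\alpha$, let $R_0$ be the local ring of $X_1(m)$ at its generic point. Let $R_n$ be the $R_0$-algebra classifying embeddings $\mu_{p^n}\hookrightarrow E$, and put $R=\bigcup_nR_n$. We use the following facts about this tower, due to Igusa, Serre and Katz; see [7, Ch. 4 and App. 2] and [8, Ch. V].

(a) The ring $R_n$ is étale and Galois over $R_0$, with group $(\mathbb Z/p^n\mathbb Z)^\times$. The quotient $L_n=R_n/pR_n$ is a field, so $[L_n:L_0]=\varphi(p^n)$.

(b) Evaluation at the Tate curve, with the point $\zeta_0$ and its canonical $\mu_{p^\infty}$, embeds $R$ in $(W/p^\alpha)((u))$.

(c) Every modular form of weight $j$ on $X_1(m)$ belongs to $R$, and the automorphism $\langle\gamma\rangle$ attached to $\gamma\in\mathbb Z_p^\times$ multiplies it by $\gamma^j$. The same is true of $E_2$, with $j=2$.

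**Theorem 13.** *Let $p\ge7$ be a prime, and let $q$ be an integer with $q\not\equiv0,1,2,4\pmod p$. Let $\zeta\in W$ satisfy $q=2+\zeta+\zeta^{-1}$. Let $m$ be the order of $\zeta$ modulo $p$, and let $e=v_p(\zeta^m-1)$, which may be infinite. Then the degree of $h$ modulo $p^\alpha$ is*

$$
\begin{cases}d(m),&\text{if }\alpha\le e,\\ (p-1)\,p^{\alpha-e-1}\,d(m),&\text{if }\alpha>e.\end{cases}
$$

*Proof.* The excluded residues of $q$ correspond to the orders $m\le4$, so $5\le m\le p+1$. Write $\zeta=\zeta_0\exp(\varepsilon)$ with $\zeta_0^m=1$ and $\varepsilon\in pW$. Then $v_p(\varepsilon)=e$. Put $n=\max(\alpha-e,0)$.

For a series $f$ from Section 5 and $\varepsilon'\in pW$, let $f[\varepsilon']$ denote its value at $\zeta_0\exp(\varepsilon')$, reduced modulo $p^\alpha$. We identify $(W/p^\alpha)((u))$ with $\Lambda$ by means of $t=aT[\varepsilon]$. Since $a$ and $s$ are units of $W$, formula (5.4) shows that $h\in A(L)$ if and only if $S[\varepsilon]\in A(L)$.

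*Step 1: the Galois action.* We have

$$
f[\varepsilon']=\sum_{j\ge0}\frac{\varepsilon'^{\,j}}{j!}\,(\delta^jf)[0],
$$

and this sum is finite modulo $p^\alpha$. The series $(\delta^jZ)[0]$ has weight $j+1$ in the sense of (c), and $(\delta^j\wp)[0]$ has weight $j+2$. Indeed, $\delta Z=-\wp-\eta$, and the derivatives of $\wp$ are weighted homogeneous polynomials in $\wp,\wp',g_2$. Consequently $Z[\varepsilon]$, $\wp[\varepsilon]$ and $\wp'[\varepsilon]$ lie in $R$, and

$$
\langle\gamma\rangle Z[\varepsilon]=\gamma Z[\gamma\varepsilon],\qquad
\langle\gamma\rangle \wp[\varepsilon]=\gamma^2\wp[\gamma\varepsilon],\qquad
\langle\gamma\rangle \wp'[\varepsilon]=\gamma^3\wp'[\gamma\varepsilon].
$$

Also $\langle\gamma\rangle g_2=\gamma^4g_2$, and $Z[\varepsilon]$ is a unit of the local ring $R$. Hence

$$
\langle\gamma\rangle T[\varepsilon]=T[\gamma\varepsilon],\qquad \langle\gamma\rangle S[\varepsilon]=S[\gamma\varepsilon]. \tag{7.1}
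$$

*Step 2: the upper bound.* If $\gamma\equiv1\pmod{p^n}$, then $\gamma\varepsilon\equiv\varepsilon\pmod{p^\alpha}$. By (7.1) and (a), both $T[\varepsilon]$ and $S[\varepsilon]$ lie in $R_n$.

In particular, $R_n$ contains $A$. By Hensel's lemma it also contains $A(L_n)$. These two rings have the same reduction modulo $p$, so $R_n=A(L_n)$. Thus $h\in A(L_n)$. By Theorem 11 and (a), we have $[L_n:K(t)]=\varphi(p^n)\,d(m)$, which is the asserted degree.

*Step 3: the lower bound.* Suppose that $S[\varepsilon]\in A(L)$. By Lemma 2 we may assume that $L\subseteq L_n$. Reduction modulo $p$ and Theorem 11 show that $L\supseteq L_0$. It remains to prove that every $\gamma$ which fixes $L$ pointwise is congruent to $1$ modulo $p^n$.

Let $\tau$ be the automorphism of $\Lambda$ that substitutes $T[\gamma\varepsilon]$ for $T[\varepsilon]$. It is the identity modulo $p$. By (7.1), the homomorphisms $\tau$ and $\langle\gamma\rangle$ agree on $A$. On $A(L)$ they agree modulo $p$. By the uniqueness part of Hensel's lemma, they agree on all of $A(L)$.

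For $\varepsilon'\in pW$, define the power series $\Sigma_{\varepsilon'}$ by $S[\varepsilon']=\Sigma_{\varepsilon'}(T[\varepsilon'])$. Then

$$
\Sigma_{\gamma\varepsilon}(T[\gamma\varepsilon])=S[\gamma\varepsilon]=\langle\gamma\rangle S[\varepsilon]=\tau S[\varepsilon]=\Sigma_\varepsilon(T[\gamma\varepsilon]).
$$

Hence $\Sigma_{\gamma\varepsilon}=\Sigma_\varepsilon$ modulo $p^\alpha$.

By (5.2) and (5.3), the linear coefficient of $\Sigma_\varepsilon$ is $-\frac{20}3(4/q-1)$. Put $\tilde\zeta=\zeta_0\exp(\gamma\varepsilon)$ and $\tilde q=2+\tilde\zeta+\tilde\zeta^{-1}$. Comparison of the linear coefficients gives $\tilde q\equiv q\pmod{p^\alpha}$. Now

$$
\tilde q-q=(\tilde\zeta-\zeta)\big(1-(\zeta\tilde\zeta)^{-1}\big),
$$

and the last factor is a unit. Therefore $\gamma\varepsilon\equiv\varepsilon\pmod{p^\alpha}$, that is, $\gamma\equiv1\pmod{p^n}$. So $L=L_n$. $\square$

## 8. Five colours

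For $q=5$, the number $\zeta$ is the square of the golden ratio $\phi$, and Theorem 13 applies to every prime $p\ge7$. It gives the following values.

| $p$ | 7 | 11 | 13 | 17 | 19 |
|---|---|---|---|---|---|
| $m$ | 8 | 5 | 14 | 18 | 9 |
| degree modulo $p$ | 5 | 3 | 15 | 24 | 9 |
| degree modulo $p^2$ | 30 | 30 | 180 | 384 | 162 |

The degrees $5$, $3$ and $15$ are those found by computer in [6, Sec. 2.1].

**Corollary 14.** *Let $q=5$ and $p\ge7$, and put $k=p-\left(\frac5p\right)$. The degree of $h$ modulo $p^2$ equals its degree modulo $p$ if $p^2$ divides $\mathrm{Fib}_k$, that is, if $p$ is a Wall–Sun–Sun prime. Otherwise it is $p-1$ times as large.*

*Proof.* Since $k$ is even, we have $\sqrt5\,\mathrm{Fib}_k=\phi^{-k}(\zeta^k-1)$. The integer $k$ is a multiple of $m$ and is prime to $p$. Hence $e=v_p(\mathrm{Fib}_k)$, and Theorem 13 applies. $\square$

Theorem 6 holds for all primes and all integer parameters, but our degree computation is more restricted. It does not cover $p\le5$, the residues $q\equiv0,1,2,4\pmod p$, or the series $\mathcal P$ and $\mathcal T$ in general.
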